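\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\SM}{\underline{\sf SM}}
\newcommand{\EFT}{\text{-}{\sf EFT}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ch}{ch}
\newcommand{\id}{{\rm id}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\DP}{\mathcal{D}\Phi}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{The Chern-Gauss-Bonnet Theorem for $0|\delta$-Dimensional Sigma Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
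Berwick-Evans derived the Chern-Gauss-Bonnet Theorem from a sigma model with source $\R^{0|2}$. For every even $\delta\ge2$ we construct a sigma model with source $\R^{0|\delta}$ whose partition function is the Euler characteristic and whose local density is the Pfaffian of the curvature. Its auxiliary fields are integrated over a complex contour. We show that the real contour fails for all $\delta\ge3$, and that all of its covariant deformations fail for odd $\delta\ge3$. For every $\delta\ge2$ we also compute the concordance classes of renormalizable $0|\delta$-dimensional Euclidean field theories, and we construct a quantization along proper submersions that induces the Becker-Gottlieb transfer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Outline of Results}

Let $X$ be a closed Riemannian manifold of dimension $n\ge1$. Berwick-Evans \cite{BE} showed that the partition function of the sigma model on $\SM(\R^{0|2},X)$ is $\chi(X)$, and that its local density is the Pfaffian of the curvature. We extend this theorem from $\R^{0|2}$ to $\R^{0|\delta}$ for all even $\delta$, and we find an obstruction when $\delta$ is odd.

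Translations of $\R^{0|\delta}$ give anticommuting odd vector fields $d_1,\dots,d_\delta$ on $\SM(\R^{0|\delta},X)$. A function is \emph{supersymmetric} if they all annihilate it. Put $\Delta=d_\delta\cdots d_1$. A field $\Phi$ is determined by the point $\Phi(0)$ and the components $\xi_I$ of
$$
\xi=\exp_{\Phi(0)}^{-1}\Phi(\theta)=\sum_{\emptyset\ne I\subset\{1,\dots,\delta\}}\theta_I\xi_I .
$$
For even $\delta$ and $h\in C^\infty(X)$, our action is
\begin{equation}\label{eq:action}
\cS_h=-\tfrac14\Delta q+\Delta(\sigma_1\cdots\sigma_\delta)+\ii\Delta h,\qquad
q=\int\langle\xi,\xi\rangle\,d\theta,\quad \sigma_a=\int\theta_a\langle\xi,\xi\rangle\,d\theta .
\end{equation}
It is supersymmetric, and $\cS_0$ is invariant under the Euclidean group $\R^{0|\delta}\rtimes O(\delta)$. We integrate over the \emph{Hodge contour} $\Gamma$. On it the top component of $\xi$ is real, and every other even component $\xi_I$ is complex conjugate, up to a sign, to $\xi_{I^c}$; see Section~\ref{sec:contour}. When $\delta=2$ the $\sigma_a$ vanish, $\Gamma$ is the real space of fields, and $\cS_0$ is the action of \cite{BE}.

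\begin{thm}\label{thm:main}
Let $\delta\ge2$ be even and put $N=(2\pi\ii)^{2^{\delta-2}n}$. For every $h$, the function $\exp(-\cS_h)$ decreases rapidly on $\Gamma$, and
\begin{equation}\label{eq:main}
\frac1N\int_\Gamma\exp(-\cS_h)\,\DP=\chi(X).
\end{equation}
The density $\cZ_h$ on $X$ obtained by integrating only along the fibers of $\Gamma\to X$ does not depend on $\delta$. It satisfies
$$
\cZ_0=(2\pi)^{-n/2}\Pf(R).
$$
If $h$ is Morse and $\lambda\to\infty$, then $\cZ_{\lambda h}$ converges weakly to the sum of the point masses at the zeros of $\nabla h$, weighted by their indices. Finally, \eqref{eq:main} holds with $\cS_h$ replaced by any supersymmetric action that is convergent (Definition~\ref{def:conv}) and vanishes on constant maps.
\end{thm}

The next result explains the complex contour and the parity of $\delta$. Let $W$ be the real span of the $\theta_I$ with $|I|$ even and positive, so that the even fields over $x\in X$ form the space $T_xX\otimes W$. A \emph{covariant contour} at $x$ is a continuous $O(T_xX)$-equivariant map
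$$
\gamma\colon T_xX\otimes W\to T_xX\otimes W\otimes\C,
$$
not necessarily linear. The Hodge contour is the image of a linear one. We write $f^\circ$ for the \emph{body} of a function $f$, obtained by setting the odd fields to zero.

\begin{thm}\label{thm:nogo}
Let $\delta\ge3$.
\begin{enumerate}
\item Every supersymmetric Schwartz function on the real supermanifold $\SM(\R^{0|\delta},X)$ has integral zero. It also vanishes on constant maps, so it is not of the form $\exp(-\cS)$.
\item Suppose $\delta$ is odd and $n\ge2$. For every covariant contour $\gamma$ at $x$ and every $r>0$, there is a point $u$ with $|u|=r$ such that
$\cS^\circ(x,\gamma(u))=\cS^\circ(x,0)$
for all supersymmetric $\cS$ that are polynomial, or entire, in the components of $\xi$.
\end{enumerate}
\end{thm}

\begin{cor}
Let $\delta\ge2$ and $n\ge2$. There is a supersymmetric polynomial action whose weight $\exp(-\cS^\circ)$ tends to zero at infinity along some covariant contour if and only if $\delta$ is even.
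\end{cor}

We make no claim about conditionally convergent integrals, or about contours that are not parametrized by $T_xX\otimes W$.

A quantization of field theories exists for both parities, because one can restrict from $\delta+1$ to $\delta$. As in \cite{BE}, we write $0|\delta\EFT^k_{\rm pol}(X)$ for the renormalizable field theories of degree $k$ over $X$, and use square brackets for concordance classes. Cohomology has real coefficients. In the next theorem $X$ need not be closed.

\begin{thm}\label{thm:fam}
Let $\delta\ge2$.
\begin{enumerate}
\item For every manifold $X$ there are natural isomorphisms
$$
0|\delta\EFT^k_{\rm pol}[X]\cong\begin{cases}H^0(X)&k\text{ even},\\ H^{\rm odd}(X)&k\text{ odd}.\end{cases}
$$
\item Let $p\colon X\to Y$ be a proper submersion with $n$-dimensional fibers $X_y$. Choose a fiberwise metric, a logarithm (Definition~\ref{def:log}) and $h\in C^\infty(X)$. These data determine linear maps
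$$
p_!\colon 0|\delta\EFT^k_{\rm pol}(X)\to 0|\delta\EFT^k_{\rm pol}(Y)
$$
that commute with base change and satisfy $p_!(p^*a\cdot f)=a\cdot p_!f$. The theory $p_!1$ is the function $y\mapsto\chi(X_y)$.
\item On concordance classes, $p_!$ is the Becker-Gottlieb transfer
$$
\omega\mapsto\int_{X/Y}\omega\wedge e(T),
$$
where $e(T)$ is the orientation-twisted Euler class of the vertical tangent bundle.
\end{enumerate}
\end{thm}

The degree $k$ matters only modulo $2$. For even $n$, therefore, $p_!$ has the degree shift required of a quantization in \cite{BE}. For odd $n$ the transfer is zero.

The closest earlier work concerns $\delta=2$. Besides the partition function, \cite{BE} treats quantization in that dimension and gives a criterion for concordance for all $\delta$, which we use. Kochan and \v Severa \cite[\S6]{KS} had related the integral of any integrable supersymmetric function on $\SM(\R^{0|2},X)$ to $\chi(X)$. See also Dijkgraaf-Moore \cite{DM} and Lysov \cite{Lysov}. Concordance classes for $\delta=1$ were computed in \cite{HKST}, and the transfer is from \cite{BG}. For $\delta=4$, Kent-Dobias \cite[\S2.2]{KD} pairs even components by complex conjugation and formally evaluates the integral for a flat target and a pure potential term, obtaining the signed count of critical points. In that dimension our reality condition is the one familiar from the scalars of $\mathcal N=4$ Yang-Mills theory. Our proofs use three further known ideas: cancellation of even against odd variables \cite{PS}, deformation of an action by exact terms \cite{SZ}, and Gaussian Thom forms \cite{MQ}.

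\subsection{The Chern-Gauss-Bonnet Theorem as dimensional reduction}

The proof of Theorem~\ref{thm:main} has three steps. First, the body of $\Delta(\sigma_1\cdots\sigma_\delta)$ is exactly $(q^\circ)^\delta$, with no curvature corrections. This gives convergence on $\Gamma$. Second, a circle action on $\Gamma$ shows that the higher Taylor coefficients of the metric and of $h$ do not contribute to $\cZ_h$. Third, the remaining integral over a single fiber has a linear supersymmetry. It cancels all fields except those of the $0|2$-model.

\subsection{Notation and conventions}

We write $\ii=\sqrt{-1}$, $m=2^{\delta-2}$ and $[\delta]=\{1,\dots,\delta\}$. The monomial $\theta_I$ is a product in increasing order, $\partial_a=\partial/\partial\theta_a$, and $\int\theta_{[\delta]}\,d\theta=1$. The $d_a$ anticommute with the $\theta_b$. For $u\in C^\infty(X)$ we have
$$
u(\Phi(\theta))=\exp\Big(\sum_a\theta_ad_a\Big)u=\sum_I\theta_Iu_I .
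$$
The operators $d_a$ and $\partial_a$ agree on this expression, and its integral over $\theta$ is $\Delta u$.

Coordinates $x^j$ on $X$ give coordinates $x^j_I$ on $\SM(\R^{0|\delta},X)$. Let $\A(X)$ be the algebra of functions that are polynomial in the $x_I^j$ with $I\neq\emptyset$, and let $\A_\C(X)$ be its complexification. Scaling the $\theta_a$ separately grades it by a \emph{multiweight} $(w_1,\dots,w_\delta)$. The \emph{weight} is $\sum w_a$, so $x_I^j$ has weight $|I|$. The part with $w_2=\dots=w_\delta=0$, with differential $d_1$, is the de~Rham complex $\Omega^\bullet(X)$. By definition, $0|\delta\EFT^k_{\rm pol}(X)$ consists of the supersymmetric elements of $\A(X)$ on which $O(\delta)$ acts by $\det^k$.

For $\delta\ge2$ the coordinate Berezinian measure $\DP=\prod dx^j_I$ is independent of coordinates \cite[\S4.4]{KS}. Repeated tangent indices are summed in an orthonormal frame, and $R_{1212}=1$ on the unit sphere.

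\subsection{Outline of the paper}

Section~\ref{sec:conc} computes concordance classes. Section~\ref{sec:model} sets up the sigma model, and Section~\ref{sec:CGB} proves Theorem~\ref{thm:main}. Section~\ref{sec:fam} constructs the quantization. Section~\ref{sec:nogo} proves Theorem~\ref{thm:nogo}.

\section{Concordance Classes of $0|\delta$-EFTs}\label{sec:conc}

The following observation is due to Kochan and \v Severa \cite[\S4.3]{KS} for $\delta=2$.

\begin{lem}\label{lem:exact}
Let $\delta\ge2$. A supersymmetric $f\in\A_\C(X)$ that vanishes on constant maps has the form $\sum_ad_au_a$ with $u_a\in\A_\C(X)$.
\end{lem}

\begin{proof}
We may assume that $f$ has a single multiweight, with $w_b>0$ for some $b$. Choose $a\ne b$. Vector fields on $\R^{0|\delta}$ act on $\A(X)$, and $[\partial_a,\theta_a\theta_b\partial_b]=\theta_b\partial_b$. The right side acts on $f$ by $\pm w_b$. Since $d_af=0$, the left side sends $f$ into the image of $d_a$.
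\end{proof}

Let $V$ be the span of the $d_a$, and put
$$
\mathcal H(X)=\{f\in\A(X)\mid d_1f=\dots=d_\delta f=0\}/\Delta\A(X).
$$

\begin{prop}\label{prop:H}
The space $\mathcal H(X)$ is $H^0(X)$ in weight $0$ and vanishes in weights $1,\dots,\delta-1$. In weight $s+\delta$, with $s\ge0$, it is naturally and $GL(V)$-equivariantly isomorphic to
$$
H^{s+1}(X)\otimes\Sym^sV\otimes\det V .
$$
Let $\tau\colon\A(X)\to\A(Y)$ be a linear map that preserves multiweights and commutes with all $d_a$. Then $\tau$ acts on these spaces by $\tau_{\rm dR}\otimes\id$, where $\tau_{\rm dR}$ is induced by the restriction of $\tau$ to differential forms.
\end{prop}

\begin{proof}
We use the complexes familiar from the Bernstein-Gelfand-Gelfand correspondence \cite{BGG}. Let $\mathsf E$ be the exterior algebra on the $d_a$. Write $v_a$ for $d_a$ regarded as a commuting variable in $\Sym V$, and $u_a$ for the dual variable. For a nonnegatively graded $\mathsf E$-module $M$, let $C_s(M)$ be the complex
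\begin{multline*}
\Sym^sV\otimes M^0\to\cdots\to V\otimes M^{s-1}\to M^s\xrightarrow{\ \Delta\ }M^{s+\delta}\\
\to V^*\otimes M^{s+\delta+1}\to\Sym^2V^*\otimes M^{s+\delta+2}\to\cdots,
\end{multline*}
beginning in degree $0$. The differential is $\sum\partial_{v_a}\otimes d_a$ before $\Delta$ and $\sum u_a\otimes d_a$ after it. If $M$ is free, then $C_s(M)$ is acyclic, by exactness of the polynomial de~Rham complex and of the Koszul complex. The weight $s+\delta$ part of $\mathcal H(X)$ is $H^{s+1}(C_s(\A(X)))$.

First let $X=\R^n$. Let $\mu(x,t)=tx$ and $\iota_t(x)=(x,t)$, and define an operator of weight $-\delta$ by
$$
P=\int_0^1\iota_t^*\,\frac{\partial}{\partial t_{[\delta]}}\,\mu^*\,dt .
$$
For $a\in I$ we have $[d_a,\partial/\partial t_I]=\pm\partial/\partial t_{I\setminus a}$. This gives the homotopy formula
\begin{equation}\label{eq:homotopy}
[d_\delta,\dots,[d_1,P]\dots]f=\pm(f-f(0)),
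\end{equation}
a form of the Cartan formula in \cite{KS,BE}. In particular, a supersymmetric function of weight less than $\delta$ is constant. This proves the assertions about weights below $\delta$ on any manifold.

Let $\mathsf E$ act on the first factor of $\mathsf E\otimes\A(\R^n)$, and apply the iterated commutator in \eqref{eq:homotopy} to the map $f\mapsto1\otimes Pf$. The result preserves weights and commutes with every $d_a$. Its composite with the action map $\mathsf E\otimes\A(\R^n)\to\A(\R^n)$ is \eqref{eq:homotopy}. Thus $f\mapsto f-f(0)$ factors through a free module, and $C_s(\A(\R^n))$ has the cohomology of $C_s(\R)=\Sym^sV$.

On any manifold, $C_s(\A)$ is therefore a resolution of the constant sheaf $\Sym^sV$. Its terms are sheaves of $C^\infty$-modules, so
$$
H^k(C_s(\A(X)))\cong H^k(X)\otimes\Sym^sV .
$$
Take $k=s+1$. The factor $\det V$ in the statement records how $\Delta$ transforms.

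The map $\tau$ induces maps $\tau_{k,s}\colon H^k(X)\otimes\Sym^sV\to H^k(Y)\otimes\Sym^sV$. To compare them, choose $\Delta_a\in\mathsf E^{\delta-1}$ with $\Delta_ad_a=\Delta$ and $\Delta_ad_b=0$ for $b\ne a$. For $s\ge1$ there is a chain map $C_s(M)\to C_{s-1}(M)$ given by $\partial_{v_a}$ in degrees below $s$, by $\Delta_a$ in degree $s$, and by $(-1)^{\delta-1}u_a$ above degree $s$. It is natural in $M$, and it covers $\partial_{v_a}$ on constant sheaves. Hence the $\tau_{k,s}$ commute with all $\partial_{v_a}$. Differentiating $s$ times gives $\tau_{k,s}=\tau_{k,0}\otimes\id$.

Finally take $s>\max(\dim X,\dim Y)$. Sending a $j$-form $\omega$ to $v_1^{s-j}\otimes\omega/(s-j)!$ defines a map of resolutions $\Omega^\bullet\to C_s(\A)$. It covers $1\mapsto v_1^s/s!$ and commutes with $\tau$ on global sections. So $\tau_{k,0}=\tau_{\rm dR}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fam}(1)]
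By \cite[\S2.3]{BE}, two renormalizable field theories are concordant exactly when their difference is $\Delta e$ for some $e\in\A(X)$ of the appropriate equivariance. That equivariance can always be arranged by averaging over $O(\delta)$. So we need the $\det^k$-isotypic part of $\mathcal H(X)$. For $\delta\ge2$, the $SO(\delta)$-invariants in $\Sym V$ are the polynomials in $\sum v_a^2$, and these are $O(\delta)$-invariant. Now apply Proposition~\ref{prop:H}.
\end{proof}

\section{The $0|\delta$-Sigma Model}\label{sec:model}

We work with a proper submersion $p\colon X\to Y$ and a metric $g$ on its vertical tangent bundle $T$. Theorem~\ref{thm:main} uses only $Y=\pt$.

\subsection{Component fields}

\begin{defn}\label{def:log}
A \emph{logarithm} is a germ, along the diagonal of $X\times X$, of a smooth map $\ell(x,x')\in T_x$ that equals the fiberwise $\exp_x^{-1}(x')$ when $p(x)=p(x')$.
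\end{defn}

Logarithms exist, since sections of a vector bundle extend from a submanifold to a neighborhood. They pull back under base change. For $Y=\pt$ there is only one.

Put $\xi=\ell(\Phi(0),\Phi(\theta))=\sum_{I\neq\emptyset}\theta_I\xi_I$. Take coordinates $(y,z)$ in which $p(y,z)=y$, and an orthonormal frame of $T$. Let $\mathbf e$ be the matrix of the corresponding coframe, chosen with $\det\mathbf e>0$. Taylor expansion gives
\begin{equation}\label{eq:triangular}
\xi_I=\mathbf e\,z_I+\big(\text{a polynomial in the $y_J$, $\emptyset\ne J\subset I$, and the $z_J$, $\emptyset\ne J\subsetneq I$}\big),
\end{equation}
with coefficients smooth in $(y,z)$. So the $\xi_I$ can replace the $z_I$ with $I\ne\emptyset$ as polynomial coordinates. This change is triangular, and among nonempty $I$ there is one more of odd size than of even size. The relative Berezinian measure is therefore
\begin{equation}\label{eq:ber}
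\DP=\prod_Idz_I=\pm\det\mathbf e\;dz\prod_{I\ne\emptyset}d\xi_I=\pm\vol_g\prod_{I\ne\emptyset}d\xi_I .
\end{equation}

From now until the end of Section~\ref{sec:CGB}, $\delta$ is even. We name the components as follows.
\begin{itemize}
\item $D=\xi_{[\delta]}$ is the top component. All other $\xi_I$ are \emph{middle fields}.
\item $\psi=\xi_{\{1\}}$ and $\eta=\xi_{\{2,\dots,\delta\}}$. Both are odd.
\item $\zeta$ denotes all middle fields other than $\psi$ and $\eta$, and $F$ denotes the even ones among them. These are absent when $\delta=2$.
\end{itemize}
Define
\begin{equation}\label{eq:q}
q^{ij}=\int\xi^i\xi^j\,d\theta=q_0^{ij}+q_1^{ij},\qquad q_0^{ij}=-\psi^i\eta^j-\psi^j\eta^i .
\end{equation}
Then $q_1^{ij}$ depends only on $\zeta$. Omitting the indices denotes the trace.

\subsection{Integration on the Hodge contour}\label{sec:contour}

Define signs by $\theta_I\theta_{I^c}=\epsilon_I\theta_{[\delta]}$. For $|I|$ even we have $\epsilon_I=\epsilon_{I^c}$. The \emph{Hodge contour} $\Gamma$ is the real form of the complexified even fields given by
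$$
D=\overline D,\qquad \xi_{I^c}=\epsilon_I\overline{\xi_I}\quad\text{for the even middle fields}.
$$
On $\Gamma$ we have $q^\circ=q_1^\circ=|F|^2$, where $|F|^2=\sum|\xi_I|^2$ is the Hermitian norm.

We restrict \eqref{eq:ber} to $\Gamma$, write it as $\vol_g\,dD\,d\psi\,d\eta\,d\zeta$, and fix its sign by
\begin{equation}\label{eq:norm}
\int\psi^1\eta^1\cdots\psi^n\eta^n\,d\psi\,d\eta=1,\qquad \int e^{-q_1}d\zeta=(2\pi\ii)^{(m-1)n}.
\end{equation}
Indeed, $q_1$ groups $\zeta$ into $(m-1)n$ pairs of even variables and as many pairs of odd ones. These contribute $\pm\pi\ii$ and $\pm2$ each. The measure is independent of the orthonormal frame.

\begin{defn}\label{def:conv}
An even $\cS\in\A_\C(X)$ is \emph{convergent} if
$$
{\rm Re}\,\cS^\circ\ge c\,(|D|+|F|)^\varepsilon-C\quad\text{on }\Gamma
$$
for some positive $c,\varepsilon,C$. We require the constants to be locally uniform in $y$ and in complex values of the other even $y_I$.
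\end{defn}

For such an $\cS$ and any $f\in\A_\C(X)$, the function $fe^{-\cS}$ and its derivatives decrease rapidly along $\Gamma$. Its integral over $z$ and $\xi$ is smooth in $y$ and entire in the other $y_I$.

\begin{lem}\label{lem:stokes}
If $\cS$ is convergent, then $\int_\Gamma d_a(fe^{-\cS})\,\DP=d_a\int_\Gamma fe^{-\cS}\,\DP$.
\end{lem}

\begin{proof}
Using a partition of unity on $X$, we may work in a chart. The vector field $d_a=\sum_{a\notin I}\pm x^j_{I\cup a}\,\partial/\partial x^j_I$ is divergence free for the coordinate Berezinian. So is its projection $d_a^Y$ to the base fields. By \eqref{eq:ber}, in the coordinates $(y_I,z,\xi)$ any function $G$ therefore satisfies
$$
\det\mathbf e\cdot d_aG=d_a^Y(\det\mathbf e\cdot G)+\sum_u\pm\partial_u\big(\det\mathbf e\cdot(d_au)\,G\big),
$$
where $u$ runs over the $z^j$ and $\xi^j_I$. For $G=fe^{-\cS}$ this identity extends holomorphically in the even $\xi_I$. Since $\Gamma$ is a real form, each holomorphic derivative is a constant linear combination of derivatives along $\Gamma$. Hence the last sum integrates to zero.
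\end{proof}

\subsection{The action functional}

Define $\cS_h$ by \eqref{eq:action}. Under linear changes of the $\theta_a$, both $\Delta$ and $q$ transform by $\det V$, and $\sigma_1\cdots\sigma_\delta$ transforms by $(\det V)^{\delta-1}$. So $\cS_h$ is $SL(\delta,\C)$-invariant and $\cS_0$ is $O(\delta)$-invariant. The three terms of $\cS_h$ have weights $2\delta$, $\delta^2$ and $\delta$.

\begin{lem}\label{lem:body}
The body of $\Delta(\sigma_1\cdots\sigma_\delta)$ is $(q^\circ)^\delta$. On $\Gamma$ it equals $|F|^{2\delta}$.
\end{lem}

\begin{proof}
By the chain rule,
\begin{equation}\label{eq:chain}
d_b\xi=\partial_b\xi+d_bx^j\,\frac{\partial\ell}{\partial x^j}(\Phi(0),\Phi(\theta)),
\end{equation}
where $\ell$ is differentiated in its first argument. The last term contains an odd field. Modulo odd fields, integration by parts gives
$$
d_b\sigma_a\equiv-\int\theta_a\partial_b\langle\xi,\xi\rangle\,d\theta=\begin{cases}-q&a=b,\\0&a\ne b.\end{cases}
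$$
Each $\sigma_a$ is odd, so a term in the Leibniz expansion of $\Delta(\sigma_1\cdots\sigma_\delta)$ has zero body unless every factor is differentiated exactly once. The body is therefore $\det\big((d_b\sigma_a)^\circ\big)=(-q^\circ)^\delta=(q^\circ)^\delta$.
\end{proof}

Now let $Y=\pt$. The \emph{degree} of a monomial in the $\xi_I^j$ is its number of factors. Since $\ell(x,x)=0$, the last term of \eqref{eq:chain} is $-\xi_{\{b\}}$ plus terms of degree at least $2$. Hence $d_b$ never lowers degree. Its degree-preserving part is the $C^\infty(X)$-linear derivation $d_b'$ with
\begin{equation}\label{eq:lin}
d_b'\xi=\partial_b\xi-\xi_{\{b\}} .
\end{equation}
The $d'_b$ anticommute because the $d_b$ do. Put $\Delta'=d'_\delta\cdots d'_1$.

Give $\xi_I$ the \emph{charge} $|I|-\delta/2$. A monomial of weight $w$ and degree $j$ has charge $w-j\delta/2$. Let $h_{ij}$ be the covariant Hessian of $h$.

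\begin{lem}\label{lem:expand}
For $Y=\pt$ there is a finite expansion
$$
\cS_h=\tfrac12|D|^2+\ii\langle\nabla h,D\rangle+\sum_{k\ge0}L_k,
$$
where $L_k$ has charge $-k\delta/2$ and
$$
L_0=\tfrac1{12}R_{ijkl}\,q^{ik}q^{jl}+\tfrac{\ii}2h_{ij}\,q^{ij}+\Delta'(\sigma_1\cdots\sigma_\delta).
$$
The bodies $L_0^\circ-(q^\circ)^\delta$ and $L_k^\circ$, for $k\ge1$, are independent of $D$ and have degree at most $\delta$ in $F$.
\end{lem}

\begin{proof}
Translating the source by $\theta'$ and integrating shows that
$$
\Delta q=\iint{\rm dist}^2(\Phi(\theta'),\Phi(\theta))\,d\theta\,d\theta' .
$$
We use the standard expansion
$$
{\rm dist}^2(\exp_xu,\exp_xv)=|u-v|^2-\tfrac13R_{ijkl}u^iv^ju^kv^l+(\text{terms of order}\ge5).
$$
At $u=0$ the left side equals $|v|^2$ and has $u$-gradient $-2v$. By symmetry, every Taylor term after $|u-v|^2$ has order at least two in each of $u$ and $v$.

Substitute $u=\xi(\theta')$ and $v=\xi(\theta)$. The term $|u-v|^2$ contributes $\frac12|D|^2$ to $-\frac14\Delta q$, and the quartic term contributes the curvature term of $L_0$. A term of order $4+k$ has charge $-k\delta/2$. It does not involve $D$, because $\xi$ has no constant term and so $\int\xi^{i_1}\cdots\xi^{i_r}d\theta$ is independent of $D$ for $r\ge2$.

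Similarly, $\Delta h=\int h(\exp_x\xi)\,d\theta$ begins with $\langle\nabla h,D\rangle+\frac12h_{ij}q^{ij}$. Its term of degree $2+k$ has charge $-k\delta/2$ and does not involve $D$. All the terms so far have weight at most $2\delta$. Since each even field has weight at least $2$, their bodies have degree at most $\delta$.

Finally, $\Delta(\sigma_1\cdots\sigma_\delta)$ has weight $\delta^2$ and components of degrees $2\delta+k$ with $k\ge0$. These have charge $-k\delta/2$, and the lowest is $\Delta'(\sigma_1\cdots\sigma_\delta)$. By Lemma~\ref{lem:body}, the others have zero body.
\end{proof}

\begin{lem}\label{lem:conv}
For any base $Y$, the action $\cS_h$ is convergent.
\end{lem}

\begin{proof}
The monomials of $-\frac14\Delta q+\ii\Delta h$ have weight at most $2\delta$. Those quadratic in $D$ contain no other field of positive weight, so they can be computed on a fiber of $p$. They sum to $\frac12|D|^2$. Counting weights in the other terms and using Lemma~\ref{lem:body}, we find
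\begin{align*}
{\rm Re}\,\cS_h^\circ&\ge\tfrac12|D|^2+|F|^{2\delta}-C|D|(1+|F|)^{\delta/2}-C(1+|F|)^\delta\\
&\ge\tfrac14|D|^2+\tfrac12|F|^{2\delta}-C'
\end{align*}
on $\Gamma$, with locally uniform constants.
\end{proof}

\section{The Chern-Gauss-Bonnet Theorem}\label{sec:CGB}

In this section $Y=\pt$. We compute $\cZ_h$ at a fixed point $x\in X$.

\subsection{Reduction to the $0|2$-model}

\begin{lem}\label{lem:circle}
For every $D$,
$$
\int\exp\Big(-\sum_kL_k\Big)\,d\psi\,d\eta\,d\zeta=\int\exp\big(-L_0|_{D=0}\big)\,d\psi\,d\eta\,d\zeta .
$$
\end{lem}

\begin{proof}
Put $J(D,t)=\int\exp(-\sum_kt^kL_k)\,d\psi\,d\eta\,d\zeta$. By Lemma~\ref{lem:expand}, the body of the exponent is $-|F|^{2\delta}$ plus terms of degree at most $\delta$ in $F$. Hence $J$ is an entire function on $\C^n\times\C$.

For $r\in\C$ with $|r|=1$, multiply each middle field $\xi_I$ by $r^{|I|-\delta/2}$. Complementary fields have opposite charges, so this preserves the contour and the measure. Put $u=r^{\delta/2}$. If we also multiply $D$ by $u$, then $L_k$ is multiplied by $u^{-k}$. Therefore $J(uD,ut)=J(D,t)$ whenever $|u|=1$. An entire function with this property is constant, so $J(D,1)=J(0,0)$.
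\end{proof}

\begin{lem}\label{lem:PS}
Put $L_{\rm red}=\frac1{12}R_{ijkl}\,q_0^{ik}q_0^{jl}+\frac{\ii}2h_{ij}\,q_0^{ij}$. Then
$$
\int\exp\big(-L_0|_{D=0}\big)\,d\zeta=(2\pi\ii)^{(m-1)n}\exp(-L_{\rm red}).
$$
\end{lem}

\begin{proof}
By \eqref{eq:lin} we have $d_a'D=0$, so the $d'_a$ descend to the quotient $D=0$. Write $Q$ for $d_1'$ on this quotient. Then $Q\psi=Q\eta=0$. On the variables $\zeta$ we have $Q\xi_I=\pm\xi_{I\cup1}$ if $1\notin I$, and $Q\xi_I=0$ otherwise. So $Q$ is a divergence-free linear vector field in $\zeta$ alone.

Using \eqref{eq:q} and \eqref{eq:lin},
$$
Q\int\theta_1\xi^i\xi^j\,d\theta=-\int\theta_1\big(\partial_1(\xi^i\xi^j)-\psi^i\xi^j-\psi^j\xi^i\big)\,d\theta=-q^{ij}+q_0^{ij}=-q_1^{ij}.
$$
Thus $q_1^{ij}$ is $Q$-exact, while $q_0^{ij}$ is $Q$-closed. The term $\Delta'(\sigma_1\cdots\sigma_\delta)$ is also $Q$-exact. It follows that $B=L_0|_{D=0}-L_{\rm red}$ is $Q$-exact, and we can write $B-q_1=Q\Psi$ with $\Psi$ polynomial.

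Put $B_t=q_1+tQ\Psi$ for $0\le t\le1$. By Lemma~\ref{lem:expand}, ${\rm Re}\,B_t^\circ\ge|F|^2-C$ uniformly in $t$. Hence
$$
\frac d{dt}\int e^{-B_t}d\zeta=-\int Q\big(\Psi e^{-B_t}\big)\,d\zeta=0 .
$$
The value at $t=0$ is given by \eqref{eq:norm}.
\end{proof}

\subsection{Evaluating the partition function}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Rapid decrease is Lemma~\ref{lem:conv}. Put $\rho=R_{ijkl}\psi^i\psi^j\eta^k\eta^l$. Expanding $R_{ijkl}q_0^{ik}q_0^{jl}$ gives four terms. Two equal $-\rho$, and by the first Bianchi identity the other two equal $-\rho/2$. So
$$
L_{\rm red}=-\tfrac14\rho-\ii\,h_{ij}\psi^i\eta^j .
$$
Apply Lemmas~\ref{lem:circle} and~\ref{lem:PS}. The remaining integral over $D$ is
$$
\int e^{-|D|^2/2-\ii\langle\nabla h,D\rangle}dD=(2\pi)^{n/2}e^{-|\nabla h|^2/2}.
$$
Absorbing a factor $\ii$ into $\eta$ produces a further factor $\ii^n$. After division by $N$ we obtain
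\begin{equation}\label{eq:density}
\cZ_h=\frac{e^{-|\nabla h|^2/2}}{(2\pi)^{n/2}}\left(\int\exp\Big(h_{ij}\psi^i\eta^j-\tfrac14R_{ijkl}\psi^i\psi^j\eta^k\eta^l\Big)d\psi\,d\eta\right)\vol_g .
\end{equation}
This is the Mathai-Quillen density of $\nabla h$, and it does not depend on $\delta$.

Let $h=0$. For odd $n$, both \eqref{eq:density} and the Pfaffian vanish. For even $n$, put $\Omega_{kl}=\frac12R_{ijkl}\psi^i\psi^j$. The top term of $\exp(-\frac12\Omega_{kl}\eta^k\eta^l)$ is $(-1)^{n/2}\Pf(\Omega)\,\eta^1\cdots\eta^n$. Reordering the variables as in \eqref{eq:norm} cancels the sign. So $\cZ_0=(2\pi)^{-n/2}\Pf(R)$.

For a Morse function $h$, formula \eqref{eq:density} gives
$$
\cZ_{\lambda h}=(2\pi)^{-n/2}e^{-\lambda^2|\nabla h|^2/2}\big(\lambda^n\det(h_{ij})+O(\lambda^{n-1})\big)\vol_g .
$$
This decays exponentially away from the critical points. Near a critical point, use the components of $\lambda\nabla h$ as coordinates. The mass there tends to ${\rm sgn}\det(h_{ij})$, which is the index. This proves the weak convergence. By the Poincar\'e-Hopf Theorem, $\int_X\cZ_{\lambda h}\to\chi(X)$.

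Now let $\cS$ be any convergent supersymmetric action that vanishes on constant maps. By Lemma~\ref{lem:exact}, $\cS-\cS_0=\sum d_au_a$. The actions $\cS^t=(1-t)\cS_0+t\cS$ are supersymmetric and uniformly convergent for $0\le t\le1$. Lemma~\ref{lem:stokes} gives
$$
\frac d{dt}\int_\Gamma e^{-\cS^t}\DP=-\sum_a\int_\Gamma d_a\big(u_ae^{-\cS^t}\big)\DP=0 .
$$
So all such actions have the same partition function. They include every $\cS_{\lambda h}$, and hence the common value is $\chi(X)$.
\end{proof}

Comparing $\lambda=0$ with $\lambda\to\infty$ gives the Chern-Gauss-Bonnet formula from the $0|\delta$-sigma model for each even $\delta$.

\section{Quantization in Families}\label{sec:fam}

\subsection{The pushforward}

\begin{proof}[Proof of Theorem \ref{thm:fam}(2)]
Suppose first that $\delta$ is even. For $f\in\A_\C(X)$ put
$$
p_*f=\frac1N\int_\Gamma f\,e^{-\cS_h}\,\DP .
$$
By Lemmas~\ref{lem:stokes} and~\ref{lem:conv}, this is a function on $\SM(\R^{0|\delta},Y)$, and $p_*$ commutes with the $d_a$. It is $\A(Y)$-linear. It commutes with base change, because $\xi$, $\cS_h$, the contour and the measure all do.

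The group $SU(\delta)$ acts on $\C[\theta_1,\dots,\theta_\delta]$ by algebra automorphisms. It preserves $\int d\theta$ and the Hermitian product for which the $\theta_I$ are orthonormal. So it commutes with the antilinear Hodge star, and it preserves $\Gamma$. It preserves the measure, having no nontrivial characters, and it fixes $\cS_h$. Thus $p_*$ is $SU(\delta)$-equivariant.

The function $p_*f$ need not be polynomial, but it has a Taylor expansion by weight. For $f\in\A(X)$ of weight $w$, define $p_!f\in\A(Y)$ to be the real part of the weight $w$ term of $p_*f$, and extend linearly. This retains the commutation with the $d_a$, the $\A(Y)$-linearity and the compatibility with base change. The weight-preserving part of $p_*$ commutes with scalar matrices as well as with $SU(\delta)$, and hence with $U(\delta)$. So $p_!$ is $O(\delta)$-equivariant and preserves multiweights. In particular it restricts to field theories. Base change to a point and Theorem~\ref{thm:main} give $(p_!1)(y)=\chi(X_y)$.

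For odd $\delta$, identify $\A(X)$ with the part of the corresponding algebra for $\delta+1$ on which $w_{\delta+1}=0$. The map just constructed preserves this part. Its restriction has all the same properties.
\end{proof}

\subsection{Identification with the transfer}

We use the Thom isomorphism in the following form, as in \cite{MQ}. Let $U$ be a closed orientation-twisted $n$-form on a vector bundle of rank $n$, decreasing rapidly with its derivatives along the fibers. Then its fiber integral is a locally constant function $c$, and its restriction to the zero section represents $c$ times the Euler class.

\begin{proof}[Proof of Theorem \ref{thm:fam}(3)]
By Proposition~\ref{prop:H}, it suffices to compute $p_!$ on differential forms. We may assume that $\delta$ is even.

Set the base fields $y_I$ to zero for $I\neq\emptyset,\{1\}$. This is compatible with $d_1$. By \eqref{eq:triangular}, the elements of $\A(X)$ then become polynomials in $D,\eta,\zeta$ with coefficients in $\Omega^\bullet(X)$. Integration against $\vol_g\,d\psi$ becomes integration of forms along $p$.

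Extend the coefficients to forms on the total space of $T$, with $d_1$ acting on them as the de~Rham differential. Let $v$ be the tautological vector. Define $U$ to be the real part of the degree $n$ component of
$$
\frac1N\int\exp\big(-\cS_h+\ii\,d_1\langle v,\eta\rangle\big)\,dD\,d\eta\,d\zeta .
$$
The form $U$ is orientation-twisted, because $d\eta$ changes sign under a reflection of the frame. Choose the overall sign of $d\eta$ compatibly with \eqref{eq:norm} and with fiber integration. Then
$$
p_!\omega=\int_{X/Y}\omega\wedge U|_X\qquad\text{for }\omega\in\Omega^\bullet(X).
$$

There are equally many even and odd variables among $D,\eta,\zeta$. So \eqref{eq:triangular} gives $dD\,d\eta\,d\zeta=\pm\prod_{I\ne\emptyset,\{1\}}dz_I$. The proof of Lemma~\ref{lem:stokes}, applied to these variables and to $d_1$, shows that $U$ is closed.

By \eqref{eq:chain}, the body of $d_1\langle v,\eta\rangle$ is $\pm\langle v,D\rangle$. The body of $\cS_h$ is now that of the action on a fiber of $p$. By Lemma~\ref{lem:expand}, it is $\frac12|D|^2+\ii\langle\nabla h,D\rangle$ plus a function of $x$ and $F$, where $\nabla h$ is the fiberwise gradient. The nilpotent terms are polynomial in $v$ and the fields. Integrating over $D$ shows that $U$ is $e^{-|v\pm\nabla h|^2/2}$ times a form polynomial in $v$. Therefore $U|_X$ represents $c\,e(T)$, where $c(x)=\int_{T_x}U$ is locally constant.

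For odd $n$ the real Euler class vanishes, and we are done. Let $n$ be even. By construction, $c(x)$ depends only on the germs at $x$ of $g$ and $h$ along the fiber through $x$. Any such germs can be realized at a point of $S^n$. For $S^n\to\pt$, Theorem~\ref{thm:main} gives
$$
2=p_!1=c\int_{S^n}e(TS^n)=2c .
$$
Hence $c=1$.
\end{proof}

\section{Real Contours and Odd $\delta$}\label{sec:nogo}

In this section $Y=\pt$, and $\delta\ge3$ may have either parity.

\subsection{Flat directions}

For $c\in\C^\delta$ write $\partial_c=\sum c_a\partial_a$ and $d_c=\sum c_ad_a$.

\begin{lem}\label{lem:flat}
Let $f$ be supersymmetric and entire in the component fields. Suppose $\xi\in T_xX\otimes W\otimes\C$ satisfies $\partial_c\xi=0$ for some $c\ne0$. Then $f^\circ(x,t\xi)$ is independent of $t\in\R$. If $c$ and $\xi$ are real, the same holds for smooth supersymmetric $f$.
\end{lem}

\begin{proof}
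Fix normal coordinates centered at $x$. Over the point $x$, the coordinates $x_I$ are the component fields. In this chart $d_c$ is the linear vector field determined by $d_c\,x(\theta)=\partial_c\,x(\theta)$. Its coefficients vanish at the points $t\xi$.

Choose $a$ with $c_a\neq0$ and put $\beta=\theta_a\xi/c_a$, so that $\partial_c\beta=\xi$. Let $Z_\beta$ and $Z_\xi$ be the constant vector fields in the directions $\beta$ and $\xi$. Then $[d_c,Z_\beta]=Z_\xi$, and so $Z_\xi f=d_c(Z_\beta f)$. The body of the right side vanishes at each $t\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}(1)]
Let $f$ be a supersymmetric Schwartz function. Apply Lemma~\ref{lem:flat} with $\partial_c=\partial_3$ and $\xi=\theta_1\theta_2v$, where $0\ne v\in T_xX$. Letting $t\to\infty$ gives $f^\circ(x,0)=0$.

To compute the integral, regard $\SM(\R^{0|\delta},X)$ as the odd tangent bundle of $\SM(\R^{0|\delta-1},X)$, with de~Rham differential $d_\delta$. The odd component fields of the latter space form a tautological odd section $\alpha$ of $TX^{\oplus m}$. Let $b=\nabla\alpha$ be its covariant differential. The $mn$ even variables $b$ can replace $d_\delta\alpha$ as coordinates. These coordinate changes are polynomial with polynomial inverses, so they preserve Schwartz functions. We have
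$$
d_\delta\langle\alpha,b\rangle=|b|^2-\langle\alpha,\Omega\alpha\rangle,
$$
where $\Omega$ is the curvature, a $2$-form pulled back from $X$. Since $d_\delta$ is divergence free and $d_\delta f=0$,
$$
\int f\,\DP=\int f\,e^{-t|b|^2}e^{t\langle\alpha,\Omega\alpha\rangle}\,\DP\qquad\text{for all }t\ge0.
$$
The second exponential is a polynomial in $t$ of degree at most $n/2$. The first contributes a factor $O(t^{-mn/2})$. As $m\ge2$, the right side tends to zero when $t\to\infty$.
\end{proof}

\subsection{A Chern class obstruction}

\begin{proof}[Proof of Theorem \ref{thm:nogo}(2)]
By Lemma~\ref{lem:flat}, it suffices to find $u$ with $|u|=r$ and $c\ne0$ with $\partial_c\gamma(u)=0$.

On $\C{\rm P}^{\delta-1}$, let $K$ be the bundle whose fiber at $[c]$ consists of the linear forms in $\theta$ annihilated by $\partial_c$. It fits into an exact sequence $0\to K\to\C^\delta\to\mathcal O(1)\to0$. The kernel of $\partial_c$ on $\C[\theta_1,\dots,\theta_\delta]$ is $\Lambda K$. Consider the rank $m$ bundle
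$$
E=\Lambda^{\rm ev}\C^\delta/\Lambda^{\rm ev}K .
$$
Put $a=c_1(\mathcal O(1))$. The splitting principle gives
$$
\ch(\Lambda K)=\frac{4m}{1+e^a},\qquad \ch(\Lambda^{\rm ev}K-\Lambda^{\rm odd}K)=(-1)^{\delta-1}c_{\delta-1}(K)=a^{\delta-1}.
$$
Therefore $\ch(E)=2m-2m/(1+e^a)-a^{\delta-1}/2$. Since $\delta$ is odd, adding the same expression with $a$ replaced by $-a$ gives $\ch(E\oplus E^*)=2m-a^{\delta-1}$. Let $x_1,\dots,x_m$ be the Chern roots of $E$. By Newton's identities,
\begin{equation}\label{eq:chern}
\prod_j(1-x_j^2)=c(E\oplus E^*)=1+(\delta-2)!\,a^{\delta-1}.
\end{equation}

Identify $T_xX$ with $\R^n$ and restrict $\gamma$ to the fixed points of $O(n-2)$. This gives an $SO(2)$-equivariant map $\R^2\otimes W\to\C^2\otimes W$. Since $\dim W=2m-1$, the group $SO(2)$ acts freely on the sphere of radius $r$ in $\R^2\otimes W$ with quotient $\C{\rm P}^{2m-2}$. Let $L$ be the associated line bundle and put $t=c_1(L)$.

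Send $(u,[c])$ to the class of $\gamma(u)$ in $\C^2\otimes E_{[c]}$. This defines a continuous section of $(L\oplus L^{-1})\otimes E$ over $\C{\rm P}^{2m-2}\times\C{\rm P}^{\delta-1}$. It vanishes exactly where $\partial_c\gamma(u)=0$. By \eqref{eq:chern} and the relation $t^{2m}=0$, the top Chern class of this bundle is
$$
\prod_j(x_j^2-t^2)=(-1)^m(\delta-2)!\;a^{\delta-1}\,t^{2m-\delta+1}.
$$
For $\delta\ge3$ we have $0\le 2m-\delta+1\le2m-2$, so this class is nonzero. Hence the section has a zero.
\end{proof}

\begin{thebibliography}{HKST11}

\bibitem[BG75]{BG}
J.~C. Becker and D.~H. Gottlieb, \emph{The transfer map and fiber bundles}, Topology \textbf{14} (1975), 1--12.

\bibitem[BGG78]{BGG}
I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand, \emph{Algebraic bundles over $\mathbf P^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 212--214.

\bibitem[BE13]{BE}
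D.~Berwick-Evans, \emph{The Chern-Gauss-Bonnet Theorem via supersymmetric Euclidean field theories}, arXiv:1310.5383 (2013).

\bibitem[DM97]{DM}
R.~Dijkgraaf and G.~Moore, \emph{Balanced topological field theories}, Comm. Math. Phys. \textbf{185} (1997), 411--440.

\bibitem[HKST11]{HKST}
H.~Hohnhold, M.~Kreck, S.~Stolz, and P.~Teichner, \emph{Differential forms and 0-dimensional supersymmetric field theories}, Quantum Topol. \textbf{2} (2011), 1--41.

\bibitem[KD26]{KD}
J.~Kent-Dobias, \emph{Stationary point complexity via minimal supersymmetry breaking}, arXiv:2606.28298 (2026).

\bibitem[K\v S03]{KS}
D.~Kochan and P.~\v Severa, \emph{Differential gorms, differential worms}, arXiv:math/0307303 (2003).

\bibitem[Lys24]{Lysov}
V.~Lysov, \emph{Chern-Gauss-Bonnet theorem via BV localization}, arXiv:2402.09162 (2024).

\bibitem[MQ86]{MQ}
V.~Mathai and D.~Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology \textbf{25} (1986), 85--110.

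\bibitem[PS79]{PS}
G.~Parisi and N.~Sourlas, \emph{Random magnetic fields, supersymmetry, and negative dimensions}, Phys. Rev. Lett. \textbf{43} (1979), 744--745.

\bibitem[SZ97]{SZ}
A.~Schwarz and O.~Zaboronsky, \emph{Supersymmetry and localization}, Comm. Math. Phys. \textbf{183} (1997), 463--476.

\end{thebibliography}
\end{document}
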